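# Dynamic circuits for infinite-range collective dissipation in polylogarithmic depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emitters that share a cavity or a waveguide decay through jump operators that act on the whole ensemble. Recent dynamic-circuit experiments truncate this dissipation to nearest neighbors, and the nearly optimal algorithms for open lattices also require a short range. In this work we simulate the untruncated master equation of $n$ non-identical emitters on a line of qubits. Let $\Lambda\sim n\gamma$ be the collective rate. For a cavity, evolution for a time $t$ with diamond-norm error $\epsilon$ takes depth $(1+\Lambda t)\,\mathrm{polylog}(n(1+\Lambda t)/\epsilon)$, and a comparable number of gates per emitter. For a waveguide the polylogarithm becomes a subpolynomial factor. Up to these factors, depth and gate count both improve by a factor $n$ on the best bounds known to us. The circuit predicts the collective field from its own measurement record and subtracts it from the jump operators. We prove that the prediction succeeds for every input state. Over a superradiant burst the gate count is nearly optimal, and without long-range feedforward a line requires depth $\Omega(n)$.

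## I. INTRODUCTION

A natural goal of quantum simulation is a circuit whose size is proportional to the number of particles times the evolution time. Up to logarithms, this goal has been reached for lattice Hamiltonians [1] and, recently, for master equations with short-range jump operators [2,3].

Collective emission falls outside these results. A common optical mode couples every pair of emitters, which produces superradiance and subradiance [4]. Following two-emitter demonstrations [5], Tirado *et al.* [6] ran dynamic circuits for up to 86 emitters at constant depth per Trotter step. They keep only nearest-neighbor couplings, omit four of the eight dissipators of each pair, and estimate the Trotter error numerically. The truncation changes the physics, because nearest-neighbor decay cannot produce a superradiant burst [7]. Moreover, with equal on-site and cross rates $\tilde\gamma$, the truncated rate matrix has eigenvalues $\tilde\gamma[1+2\cos(\pi j/(n+1))]$, and the smallest is negative for $n\ge3$.

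General algorithms need no truncation, but their cost grows with the norm of the generator [8,9]. For $n$ emitters with decay rate $\gamma$ this norm is of order $n\Lambda$, where $\Lambda\sim n\gamma$. They therefore make about $n\Lambda t$ sequential queries, each costing about $n$ gates. The commutator bounds of Ref. [10] reduce the number of Trotter steps, but their gate bound still contains a term $n^2\Lambda t$ when a jump operator has $n$ components.

In this work we remove a factor $n$ from these costs while keeping every term of the master equation. The idea is that a collective jump operator $L$ is large only because of a smooth, nearly classical field $\alpha(t)$. Replacing $L$ by $L-\alpha(t)$ is exact if a single-qubit drive is added. The difficulty is to find $\alpha(t)$ without knowing the state.

Such displacements are well known. They underlie the orthogonal jumps of Diósi [11], adaptive detection [12], and the adaptive resummation of Lucas and Hornberger [13], which is closest in spirit to our approach. Shang and França [14] proposed a change of gauge to lower simulation costs. Localization along trajectories is also exploited in classical simulations [15]. Our contribution is a rule for $\alpha(t)$ that uses only past measurement outcomes, an exponential tail bound for this rule on arbitrary many-body inputs, and the resulting circuits.

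Section II introduces the model and the feedback rule. Section III converts the rule into circuits on a line. Section IV gives the cost and the lower bounds, and Sec. V concludes. The derivations are in the appendices.

## II. ADAPTIVE IMPLEMENTATION OF COLLECTIVE DECAY

### A. Cavity and waveguide models

We consider $n$ qubits evolving under

$$
\dot\rho=\mathcal L\rho=-i\Big[H+\sum_{a=1}^r\eta_aL_a^\dagger L_a,\rho\Big]+\sum_{a=1}^r\mathcal D(L_a)[\rho]+\sum_{j=1}^n\sum_{\nu=1}^3\mathcal D(F_{j\nu})[\rho], \tag{1}
$$

where $\mathcal D(L)[\rho]=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The number $r$ of collective channels is fixed, $\eta_a\in[-1,1]$, and

$$
L_a=\sum_j l_{aj},\qquad \|l_{aj}\|^2\le\Lambda/n .
$$

The operators $l_{aj}$ and $F_{j\nu}$ act on emitter $j$. No symmetry is assumed.

We call an operator *$d$-body with strength $y$* if it is a sum of terms on nonempty sets of at most $d$ emitters, and the norms of the terms containing any one emitter add up to at most $y$. Its norm is then at most $ny$. A *layer* is a sum $\sum_IA_IA_I'$ over disjoint intervals $I$ of the chain, where $A_I$ and $A_I'$ are Hermitian one-body operators on disjoint parts of $I$. We treat two classes.

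- **Cavity.** $H$ is one-body with strength $\Lambda$, and $\sum_\nu\|F_{j\nu}\|^2\le\Lambda$.
- **Waveguide.** $H$ is a one-body operator plus $O(\log n)$ layers, with total strength $\Lambda$, and $\sum_\nu\|F_{j\nu}\|^2\le\Lambda/n$.

The first class contains the single-mode model of Ref. [6] before its truncation, in the rotating frame. There $L=\sqrt{\tilde\gamma}\sum_j\sigma_j$ with $\sigma=|0\rangle\langle1|$, and $\eta=\tilde g/\tilde\gamma=1/2$. The class also allows unequal couplings, and local detuning, driving, pumping and dephasing as strong as the collective rate.

The second class contains chiral and bidirectional waveguides with arbitrary emitter positions [16]. Their two channels have $l_{\pm,j}=\sqrt{\gamma_{\pm,j}}\,e^{\mp i\phi_j}\sigma_j$, and the exchange Hamiltonian is

$$
\frac1{2i}\sum_{i<j}\big(l_{+,j}^\dagger l_{+,i}+l_{-,i}^\dagger l_{-,j}\big)+\text{h.c.}
$$

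Each pair $i<j$ lies in opposite halves of exactly one dyadic interval. Splitting the sums over the halves into Hermitian parts gives $4\lceil\log_2n\rceil$ layers. If $\gamma$ bounds all single-emitter decay rates, guided or not, we can take $\Lambda=O(n\gamma)$.

For a final time $t_f$ and an error $\epsilon\in(0,1)$, define

$$
T=\max(1,\Lambda t_f),\qquad p=\lceil C_0\ln(2nT/\epsilon)\rceil ,
$$

with $C_0$ a sufficiently large constant. From now on we set $\Lambda=1$. Implicit constants depend only on $r$, and "poly" denotes a fixed polynomial in $n$, $T$ and $p$. We write $\operatorname{Re}O=(O+O^\dagger)/2$ and $\operatorname{Im}O=(O-O^\dagger)/2i$.

### B. Displaced jump operators

For complex numbers $\alpha_a$ and a number $\mu>0$, let

$$
\ell_a=L_a-\alpha_a,\qquad J_{ak}=\tfrac12(\ell_a+i^k\mu),\qquad k=0,1,2,3,
$$

$$
H_\alpha=H+\sum_a\big[(\eta_a+\tfrac i2)\bar\alpha_aL_a+\text{h.c.}\big],\qquad
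G=\sum_a\big[(\tfrac12+i\eta_a)\ell_a^\dagger\ell_a+\tfrac12\mu^2\big].
$$

Direct expansion gives $G+G^\dagger=\sum_{a,k}J_{ak}^\dagger J_{ak}$ and

$$
\mathcal L\rho=-i[H_\alpha,\rho]-G\rho-\rho G^\dagger+\sum_{a,k}J_{ak}\rho J_{ak}^\dagger+\sum_{j,\nu}\mathcal D(F_{j\nu})[\rho], \tag{2}
$$

$$
\sum_ki^kJ_{ak}\rho J_{ak}^\dagger=\mu\,\ell_a\rho . \tag{3}
$$

We record the time and label of each jump $J_{ak}$, which we call a *click*. Let $\rho_t$ be the normalized state conditioned on the clicks. Equation (2) holds for every $\alpha$ and $\mu$. Hence $\mathbb E\rho_t=e^{t\mathcal L}\rho_0$ even when $\alpha$ depends on earlier clicks.

Define the signal

$$
dy_a(s)=\alpha_a(s)\,ds+\frac1{\mu(s)}\sum_ki^k\,dN_{ak}(s),
$$

where $N_{ak}$ counts clicks. By Eq. (3), its conditional mean is $\operatorname{Tr}(L_a\rho_s)\,ds$.

### C. Predicting the collective field

We choose $\alpha_a$ by fitting a polynomial to the recent signal. The fitting window starts short, since the initial field is unknown, and then grows to a fixed length.

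Set $g_0=8r+4$, $w_*=1/(12g_0)$, $t_0=0$ and $t_1=w_0=w_*/n$. For $m\ge1$ set

$$
w_m=\min(t_m,w_*),\qquad t_{m+1}=t_m+w_m/p^2 .
$$

*Step* $m$ is the interval $[t_m,t_{m+1})$, of length $\Delta_m$. During this step we use $\mu_m=128p^3/\sqrt{w_m}$. There are $O(p^2(T+\ln n))$ steps, and

$$
\sum_m\mu_m^2\Delta_m=O\big(p^6(T+\ln n)\big). \tag{4}
$$

In step 0 we put $\alpha_a=0$. For $t$ in step $m\ge1$ the prediction is

$$
\hat\alpha_a(t)=\int_{t_m-w_m}^{t_m}K(t,s)\,dy_a(s),\qquad
K(t,s)=\frac1{w_m}\sum_{q=0}^{p-1}(2q+1)P_q(\xi_t)P_q(\xi_s). \tag{5}
$$

Here $P_q$ are the Legendre polynomials and $\xi_s=1+2(s-t_m)/w_m$.

Each step is subject to two classical tests.

1. Before the step, $|\alpha_a|\le4\mu_0$ at its $p$ Chebyshev nodes, for all $a$. The Lebesgue constant of these nodes is at most $p$, so this implies $|\alpha_a|\le4p\mu_0$ throughout the step.
2. After the step, the number of its clicks is at most $15r\mu_m^2\Delta_m$.

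Let $R_m$ be the event that all steps before step $m$ passed both tests. On $R_m$, the controller may use any polynomial $\alpha_a$ of degree less than $p$ that is computed from the past record and satisfies $|\alpha_a-\hat\alpha_a|\le1$ on the step. This tolerance absorbs rounding. Outside $R_m$ we put $\alpha_a=0$. In particular, $\alpha_a$ is bounded uniformly over all records.

**Theorem 1.** *For every input state, possibly entangled with a reference, every $t$ in step $m$, every $a$ and every $\zeta\in\{\pm1,\pm i\}$,*

$$
\mathbb E\Big[\mathbf 1_{R_m}\operatorname{Tr}\big(\Pi[\operatorname{Re}(\zeta\ell_a(t))>\mu_m/2]\,\rho_t\big)\Big]=O(e^{-p}),
$$

*where $\Pi$ denotes the spectral projector.*

The proof is in App. A. Although $\|L_a\|$ can be of order $\sqrt n$, after the initial transient the displaced operator acts as if its norm were $O(p^3)$.

## III. CIRCUIT ADAPTATION TO A LINE OF QUBITS

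We use a line of $n$ cells, each holding one emitter and $p^{O(1)}$ ancillas. The operations are one-qubit gates, nearest-neighbor two-qubit gates, mid-circuit measurements and resets. Gates may depend on any earlier outcomes. The classical processing is efficient and is not counted in the depth.

First we make the jump operators small in norm. Let $c_\mu(x)=\max(-\mu,\min(x,\mu))$ and

$$
\tilde\ell_a=c_\mu(\operatorname{Re}\ell_a)+i\,c_\mu(\operatorname{Im}\ell_a),\qquad\|\tilde\ell_a\|\le2\mu .
$$

The *clipped process* uses $\tilde\ell_a$ in place of $\ell_a$ in $J_{ak}$ and $G$. It halts at the first failed test and outputs its current state.

**Lemma 2.** *The clipped process reproduces $e^{t_f\mathcal L}$ with diamond-norm error $\mathrm{poly}\cdot e^{-p/2}$. In the exact process, the probability that any test fails obeys the same bound.*

The proof is in App. B. By Eq. (4), the exact process thus has only $O(p^6(T+\ln n))$ clicks with high probability. Direct photodetection can instead produce clicks at a rate of order $n$.

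Second, we compile the clipped process. The operators $\operatorname{Re}\ell_a$ and $\operatorname{Im}\ell_a$ are each diagonal in a product basis. Their eigenvalues can be added along a binary tree and then clipped. Gate teleportation carries the edges of this tree along the line. The terms that remain large are treated in the interaction picture [17].

**Lemma 3.** *The clipped process can be implemented with error $\mathrm{poly}\cdot2^{-p/2}$ by $O(p^6(T+\ln n))$ consecutive circuit segments. Each has depth $p^{O(1)}$ in the cavity class and $e^{O(\sqrt p)}$ in the waveguide class.*

The construction is in App. C.

## IV. RESULTS

### A. Cost of the simulation

For $C_0$ large enough, the errors in Lemmas 2 and 3 add up to at most $\epsilon$. Each time slice of the circuit contains at most $np^{O(1)}$ gates. This proves the main result.

**Theorem 4.** *For every generator (1) in either class, there is a dynamic circuit on a line, with $p^{O(1)}$ ancillas per emitter, whose channel $\mathcal E$ satisfies $\|\mathcal E-e^{t_f\mathcal L}\|_\diamond\le\epsilon$.*

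*(a) In the cavity class it has depth $Tp^{O(1)}$ and $nTp^{O(1)}$ gates.*

*(b) In the waveguide class it has depth $Te^{O(\sqrt p)}$ and $nTe^{O(\sqrt p)}$ gates.*

The guarantee covers the whole output state, including all correlators, and uses no postselection. The table compares it with earlier bounds for the same models. The notation $\tilde O$ hides powers of $\log(2nT/\epsilon)$.

| Method | Gates | Depth |
|---|---|---|
| Block-encoding algorithms [8,9] | $\tilde O(n^2T)$ | $\tilde O(nT)$ |
| Commutator bounds [10] | contains $\tilde O(n^2T)$ | contains $\tilde O(nT)$ |
| Lattice algorithms [2,3] | not applicable | not applicable |
| Theorem 4, cavity | $\tilde O(nT)$ | $\tilde O(T)$ |
| Theorem 4, waveguide | $nT(nT/\epsilon)^{o(1)}$ | $T(nT/\epsilon)^{o(1)}$ |

### B. Optimality and the role of feedforward

**Proposition 5.** *Let $\mathcal L=\mathcal D(n^{-1/2}\sum_j\sigma_j)$, $n\ge2$, $t_f=1/128$ and $\epsilon<1/2048$. Every simulating circuit uses $\Omega(n)$ gates. If the emitters are ordered along a line and all communication, including classical communication, is between neighbors, its depth is at least $\lfloor n/2\rfloor$.*

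The proof is in App. D. The Dicke burst takes a time $T=O(\ln n)$ [4]. On this time scale and at small fixed error, the cavity gate count is therefore optimal up to logarithms. Long-range feedforward lowers the depth from $\Omega(n)$ to $\operatorname{polylog}n$.

## V. CONCLUSIONS

Infinite-range collective decay can be simulated on a line with nearly the same scaling as short-range dissipation, when time is measured in units of the collective rate. Mid-circuit measurements serve two purposes: they reveal the collective field, and they carry sums along the chain.

The results are analytical and asymptotic. The constants and logarithmic powers are large, and we do not claim an advantage over the circuits of Ref. [6] on present hardware. We have not proved that linear scaling in $T$ is necessary at long times. Two extensions remain open: polylogarithmic overhead for waveguides, and free-space arrays, where the number of collective channels grows with $n$.

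## Appendix A: Analysis of the prediction error

We prove Theorem 1. Step 0 is trivial because $\|L_a\|\le\sqrt n<\mu_0/2$. Fix $m\ge1$, $t$, $a$ and $\zeta$, and abbreviate

$$
w=w_m,\quad s_0=t_m-w,\quad \lambda=\frac{\sqrt w}{64p^2},\quad L=\zeta L_a,\quad X=\operatorname{Re}L .
$$

Extend $K(t,s)$ by zero for $s>t_m$, and let $f(s)=\lambda K(t,s)$.

### 1. Kernel and locality estimates

By orthogonality, $\int K(t,s)Q(s)\,ds=Q(t)$ for every polynomial $Q$ of degree less than $p$. Since $1\le\xi_t\le1+2/p^2\le\cosh(2/p)$, we have $|P_q(\xi_t)|\le e^{q\operatorname{arccosh}\xi_t}\le e^2$. It follows that $|K|\le e^2p^2/w$ and $\int K^2ds\le e^4p^2/w$. Hence

$$
|f|\le w^{-1/2},\qquad 1+\int|K|\,ds\le8p. \tag{A1}
$$

Let $Y_1,\dots,Y_q$ be $d$-body with strengths $y_1,\dots,y_q$, and let $O$ act on at most $d$ sites. We use the standard bound [18]

$$
\|[Y_q,\dots[Y_1,O]\dots]\|\le q!\,(2d)^q\,y_1\cdots y_q\,\|O\|. \tag{A2}
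$$

It holds because each term acts on at most $id$ sites before the $i$th commutator.

The adjoint $\mathcal L^\dagger$ is a sum of elementary maps $O\mapsto\sum_eA_eOA_e'$. In each map, all $A_e$ and $A_e'$ act on the same one or two sites, and $\sum_eA_eA_e'=0$. For example, $\mathcal D(L_a)$ contributes $l_{ai}^\dagger Ol_{aj}-\frac12\{l_{ai}^\dagger l_{aj},O\}$ for each ordered pair $(i,j)$.

Call $\sum_e\|A_e\|\|A_e'\|$ the weight of such a map. At any site, each $\mathcal D(L_a)$ and each $\eta_aL_a^\dagger L_a$ contributes weight at most 4. The Hamiltonian $H$ and the local dissipators contribute at most 2 each. The total is at most $g_0$.

An elementary map annihilates any operator whose support it does not meet. Thus $\mathcal L^\dagger$ takes a $d$-body operator of strength $y$ to a $(d+1)$-body operator of strength $(d+2)g_0y$. Consequently,

$$
X_q=(\mathcal L^\dagger)^qX\quad\text{is }(q+1)\text{-body with strength }(3g_0)^qq!/\sqrt n. \tag{A3}
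$$

### 2. A weighted state that does not depend on the feedback

To a click $c$ of channel $a$, at time $s_c$ and with label $k$, assign

$$
x_c=f(s_c)\operatorname{Re}(\zeta i^k)/\mu(s_c).
$$

Since $\mu$ is nonincreasing, Eq. (A1) gives $|x_c|\le1/2$. Define the positive weight and the weighted state

$$
\mathcal W_s=\exp\Big(-\int_{s_0}^sf(v)\operatorname{Re}(\zeta\alpha_a(v))\,dv\Big)\prod_{s_0<s_c\le s}(1-x_c),\qquad\chi_s=\mathbb E[\mathcal W_s\rho_s]\ge0 .
$$

Conditioned on the past, the expected rate of change of $\mathcal W_s\rho_s$ is

$$
\mathcal W_s\Big[\mathcal L\rho_s-\frac f\mu\sum_k\operatorname{Re}(\zeta i^k)J_{ak}\rho_sJ_{ak}^\dagger-f\operatorname{Re}(\zeta\alpha_a)\rho_s\Big].
$$

By Eq. (3) and its adjoint, the terms containing $\alpha_a$ cancel. We obtain the closed equation

$$
\dot\chi=\mathcal L\chi-\tfrac f2(L\chi+\chi L^\dagger),\qquad\operatorname{Tr}\chi_{s_0}=1. \tag{A4}
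$$

The steps that meet the fitting window have total length at most $2w$. On $R_m$, test 2 and Eq. (A1) therefore give $\sum_cx_c^2\le30r$. Using $1-x\ge e^{-x-x^2}$ for $|x|\le1/2$, together with Eq. (5) and $|\alpha_a-\hat\alpha_a|\le1$, we find

$$
\mathcal W_t\ge\exp\big[-\lambda\operatorname{Re}(\zeta\alpha_a(t))-1-30r\big]\quad\text{on }R_m. \tag{A5}
$$

### 3. The exponential moment

We next show that $\operatorname{Tr}(e^{\lambda X}\chi_t)=O(1)$. For $s\in[s_0,t]$ define the Hermitian operator

$$
Y(s)=\lambda\sum_{q=0}^{p-1}\frac{u_q(s)}{q!}X_q,\qquad u_q(s)=(t-s)^q-\int_s^tK(t,v)(v-s)^q\,dv .
$$

Then $Y(t)=\lambda X$. Also $Y(s_0)=0$, because $K$ reproduces polynomials. From $\dot u_0=K$ and $\dot u_q=-qu_{q-1}$ for $q\ge1$,

$$
\dot Y+\mathcal L^\dagger Y-fX=\lambda u_{p-1}X_p/(p-1)!\,. \tag{A6}
$$

We have $|u_q|\le8p(2w)^q$ and $6g_0w\le1/2$. Equation (A3) then has three consequences.

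- The right side of Eq. (A6) has norm $O(\sqrt n\,2^{-p})=O(1)$.
- $Y$ is $p$-body with strength $16p\lambda/\sqrt n=\theta/(4p)$, where $\theta=\sqrt{w/n}\le1$.
- $\dot Y$ is $p$-body with strength $O(1/\sqrt{nw})=O(1)$, because $nw\ge w_*$.

Let $O$ act on at most $p$ sites, and let $|v|\le1/2$. By Eq. (A2), the term of order $q$ in the commutator series of $e^{vY}Oe^{-vY}$ has norm at most $(\theta/4)^q\|O\|$.

Equation (A4) gives $\frac d{ds}\operatorname{Tr}(e^Y\chi)=\operatorname{Tr}(\Xi\,e^{Y/2}\chi e^{Y/2})$, where

$$
\Xi=\int_{-1/2}^{1/2}e^{vY}\dot Ye^{-vY}dv+e^{-Y/2}\mathcal L^\dagger(e^Y)e^{-Y/2}-\tfrac f2\big(e^{Y/2}Le^{-Y/2}+\text{h.c.}\big).
$$

We expand the three terms in turn.

In the first, the contribution linear in $v$ integrates to zero. This term equals $\dot Y+O(n\theta^2)$.

In the second, an elementary map contributes

$$
\sum_e(e^{-Y/2}A_ee^{Y/2})(e^{Y/2}A_e'e^{-Y/2}).
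$$

Since $\sum_eA_eA_e'=0$, the zeroth order vanishes and the first order is $\sum_eA_eYA_e'$. The remainder is $O(\theta^2)$ times the weight. Summing over all maps gives $\mathcal L^\dagger Y+O(n\theta^2)$.

The third term equals $-fX+O(|f|\sqrt n\,\theta)$.

Now $n\theta^2=w\le1$ and $|f|\sqrt n\,\theta\le1$. With Eq. (A6), this gives $\|\Xi\|=O(1)$. Since $\chi\ge0$ and $t-s_0\le2w$, Grönwall's inequality yields $\operatorname{Tr}(e^{\lambda X}\chi_t)=O(1)$.

Combining this bound with Eq. (A5),

$$
\mathbb E\big[\mathbf 1_{R_m}\operatorname{Tr}(e^{\lambda\operatorname{Re}(\zeta\ell_a(t))}\rho_t)\big]=O(1).
$$

Markov's inequality and $\lambda\mu_m/2=p$ prove Theorem 1. ∎

## Appendix B: Error introduced by clipping

We prove Lemma 2. Consider step $m$ on records in $R_m$ that also pass test 1. All operators below then have norm at most poly.

Fix a channel and write $\ell-\tilde\ell=D_x+iD_y$, with $D_x$ and $D_y$ Hermitian. Let $\Pi_x=\Pi[|\operatorname{Re}\ell|>\mu/2]$, and define $\Pi_y$ likewise with $\operatorname{Im}\ell$. The operator $D_x$ is supported on $|\operatorname{Re}\ell|>\mu$. Each term of $\ell$ changes an eigenvalue of $\operatorname{Re}\ell$ by at most $2/\sqrt n\le\mu/2$. Therefore

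$$
D_x=D_x\Pi_x,\qquad D_x\ell=D_x\ell\,\Pi_x, \tag{B1}
$$

and the same holds for $y$.

Both processes define trace-preserving, completely positive evolutions of the state together with its record. By Duhamel's formula, their difference over the step is at most

$$
\int dt\;\mathbb E\Big[\sum_{a,k}\|J_{ak}\rho_tJ_{ak}^\dagger-\tilde J_{ak}\rho_t\tilde J_{ak}^\dagger\|_1+2\|(G-\tilde G)\rho_t\|_1\Big]. \tag{B2}
$$

Here $\rho_t$ follows the exact process, and the expectation is restricted to the records above.

Use Eq. (B1) and the identity $\ell^\dagger\ell-\tilde\ell^\dagger\tilde\ell=(\ell-\tilde\ell)^\dagger\ell+\tilde\ell^\dagger(\ell-\tilde\ell)$. The integrand is then at most poly times a sum of terms

$$
\|\Pi_{x,y}\rho_t\|_1\le\sqrt{\operatorname{Tr}(\Pi_{x,y}\rho_t)}.
$$

Jensen's inequality and Theorem 1 bound Eq. (B2) by $\mathrm{poly}\cdot e^{-p/2}$.

It remains to bound the probability of a first failed test in the exact process. If test 1 fails at a node, then for some $a$ and $\zeta$ we have $\operatorname{Re}(\zeta\ell_a)\ge2\mu_0-\sqrt n>\mu_m/2$ there. The projector in Theorem 1 is then the identity. This failure has probability $O(pe^{-p})$ per step.

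For test 2, the clipped click rate is at most $5r\mu_m^2$. The clipped count is therefore dominated by a Poisson variable of mean $\bar N=5r\mu_m^2\Delta_m\ge p$. It exceeds $3\bar N$ with probability at most $e^{(e-4)\bar N}\le e^{-p}$. Equation (B2) transfers this bound to the exact process.

Making the exact process halt at a failed test thus changes its output by $\mathrm{poly}\cdot e^{-p/2}$. We then replace its steps by clipped steps, from last to first. Each replacement acts on a state produced by exact steps, so Eq. (B2) applies. Summing over steps proves the lemma, since every estimate allows a reference system. ∎

## Appendix C: Construction of the circuits

We prove Lemma 3. In this appendix $J$ and $G$ denote the clipped operators. A block encoding of $O$ is a unitary circuit that applies $O$ when its flag qubits start and end in zero. All arithmetic uses $p^{O(1)}$ bits and is uncomputed after use.

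### 1. Time bins

Let $B=C\mu_m^2$, with $C\ge1$ a constant fixed in Sec. C.3. Cut the steps at all edges of fitting windows, and then into *segments* of length at most $1/(4B)$. By Eq. (4) there are $O(p^6(T+\ln n))$ segments. Divide each into $M=2^p$ bins of width $h$.

In bin $b$ we apply a map $V_b$ and then

$$
E_b=\Big(|\varnothing\rangle\otimes\mathbb 1+\sqrt h\sum_k|k\rangle\otimes J_k\Big)(\mathbb 1-hG). \tag{C1}
$$

Here $k$ runs over all jump labels, and the operators are evaluated at the start of the bin.

In the waveguide class, $V_b$ is the propagator of $H_\alpha$ across the bin. The $F_{j\nu}$ are included among the $J_k$, and $\frac12\sum F_{j\nu}^\dagger F_{j\nu}$ is added to $G$. The controller ignores their labels. In the cavity class, $V_b$ is the propagator of $H_\alpha$ followed, on each emitter, by a map of the form (C1) for its own $F_{j\nu}$.

All operators and their Lipschitz constants in time are at most poly. Each bin therefore reproduces the clipped process, with its binned record, to error $\mathrm{poly}\cdot h^2$. Each bin map is an isometry to the same accuracy. The total error is $\mathrm{poly}\cdot2^{-p}$.

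Rounding click times to bins changes Eq. (5) by $\mathrm{poly}\cdot2^{-p}$ on $R_m$. This is within the tolerance of Sec. II C.

### 2. One segment

We implement $W=E_MV_M\cdots E_1V_1$ without visiting every bin, following the method of Refs. [8,17]. We assume three subroutines, all controlled by bin indices:

- a block encoding of $B^{-1/2}\sum_k|k\rangle\otimes J_k$;
- a block encoding of $-G/B$;
- the products $V_{b'}\cdots V_{b+1}$.

Expand $W$ over the set $S$ of bins in which a jump is chosen and the set $S'$ in which $-hG$ is chosen. Since $BMh\le1/4$,

$$
\sum_{|S|>p}(hB)^{|S|}\le4^{-p},\qquad z:=\sum_{|S|\le p}(hB)^{|S|}\le e^{1/4}.
$$

Different sets $S$ have orthogonal records. Restricting to $|S|,|S'|\le p$ thus changes $W$ by $O(2^{-p})$.

Prepare two copies of $z^{-1/2}\sum_{|S|\le p}(hB)^{|S|/2}|S\rangle$, stored as sorted lists. The conditional probability of each successive bit is a ratio of sums of $O(p)$ weighted binomial coefficients. The preparation therefore takes $p^{O(1)}$ gates [19].

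Merge the two lists into a work register. Apply the corresponding block encodings in time order, with fresh flags and with the products of $V_b$ between them. Store each jump label next to its entry of $S$. Then undo the merge and the preparation of $S'$.

Projecting $S'$ and the flags onto zero gives $z^{-3/2}W+O(2^{-p})$. Since $z^{3/2}<2$, one more rotated flag turns this into $A=W/2+O(2^{-p})$. One round of oblivious amplitude amplification for isometries [8] replaces $A$ by $3A-4AA^\dagger A$. It uses three calls to the circuit or its inverse, and two reflections about zero states of ancillas.

The result implements $W$ to error $\mathrm{poly}\cdot2^{-p/2}$ without postselection. It uses $O(p)$ subroutine calls and $p^{O(1)}$ further gates, apart from the reflections. We then measure the record and reset the ancillas.

### 3. Collective operations on the line

Measurement and feedforward implement a CNOT across a row of free ancillas in constant depth [20]. Spare qubits in each cell provide such a row, at the cost of $p^{O(1)}$ local swaps. At each level of a binary tree over the cells, the communicating pairs span disjoint intervals. We can therefore broadcast a register, add numbers held in the cells, or test that all flags vanish, coherently and in depth $p^{O(1)}$. This supplies the reflections.

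To encode $c_\mu(\operatorname{Re}\ell_a)/\mu$, rotate emitter $j$ to the eigenbasis of $\operatorname{Re}l_{aj}$ and load its eigenvalue. Add these values, subtract $\operatorname{Re}\alpha_a$ at the given bin, and clip. Rotate a flag to the resulting amplitude and uncompute. The imaginary part is treated in the same way.

In the waveguide class, the $F_{j\nu}$ are encoded by broadcasting a uniform superposition of addresses $(j,\nu)$. The addressed cell applies a block encoding of $\sqrt nF_{j\nu}$. This encodes $\sum_{j,\nu}|j,\nu\rangle\otimes F_{j\nu}$ with constant normalization.

A constant number of sums and products of these encodings gives the first two subroutines, with $B=C\mu_m^2$.

### 4. Evolution between insertions

Put $\tau=w_m/p^6$. Every segment is shorter than $\tau/2$. Markov's inequality for polynomials bounds the $j$th derivative of $\alpha_a$ on the step by $(2p^2/\Delta_m)^j\,4p\mu_0$. Hence $|\alpha_a|=O(p^4\sqrt n)$ within complex distance $\tau$ of the step.

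In this region the polynomial continuation of $H_\alpha$ has strength $g=O(p^4)$. Thus $g\tau\le1/8$ for large $p$. We take its one-body terms to be traceless, which changes only a global phase.

*Cavity.* The propagator of $H_\alpha$ factorizes into matrices in $SU(2)$. Each is analytic and bounded by $e^{1/8}$ on the disk of radius $\tau$ about the start of the segment. Its first $p$ Taylor coefficients, computed classically, give it to error $O(2^{-p})$ on the segment. Each cell evaluates the propagator between two bin indices and applies the corresponding rotations, using $p^{O(1)}$ gates.

To include local dissipation, each cell runs the construction of Sec. C.2 on its own emitter, without the final measurement. It uses these single-qubit propagators, the jumps $F_{j\nu}$ and $B=1$. All bins outside $(b,b']$ act trivially.

The resulting list of at most $p$ local jumps is appended to a list of capacity $p(2p+1)$ kept in the cell. Appending is reversible, because the new entries are exactly those later than $b$. The stored list does not depend on where the evolution was interrupted, so the sum over $S'$ remains coherent. This implements $V_{b'}\cdots V_{b+1}$ in depth $p^{O(1)}$.

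*Waveguide.* We split $H_\alpha$ into its one-body part and its layers. Each layer is diagonal in a product basis. Its exponential is applied by adding the eigenvalues within each interval and applying the product of the two sums as a phase, as in Ref. [21]. This takes depth $p^{O(1)}$.

We use the time-dependent Suzuki formula of even order $q$ [22],

$$
U_q(s)=\prod_{v=1}^{\Upsilon}e^{Z_v(s)},\qquad Z_v(s)=-is\,a_vH_v(t+b_vs).
$$

Each $H_v$ is one of the parts, $|a_v|\le1$, $0\le b_v\le1$, and $\Upsilon=O(5^{q/2}p)$. The formula agrees with the exact propagator through order $s^q$. We need a commutator bound of the type in Ref. [23], with explicit dependence on $q$.

For complex $|s|\le\tau/\Upsilon$, the strengths of the $Z_v$ add up to at most $1/8$. By Eq. (A2) with $d=2$, conjugation by any partial product enlarges the norm of a two-site operator by at most a factor 2. By Cauchy's estimate, each $\dot Z_v$ has strength $O(g)$. The analytic function

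$$
\dot U_q(s)U_q(s)^{-1}+iH_\alpha(t+s)
$$

thus has norm $O(n\Upsilon/\tau)$ on this disk. It vanishes to order $q$ at $s=0$. The Schwarz lemma and Duhamel's formula bound the error for real $s$ by $O(n(\Upsilon s/\tau)^{q+1})$.

Divide the required interval into $\Upsilon2^{\lceil p/q\rceil}$ equal parts, with angles computed from the bin indices. The total error is $O(n\Upsilon2^{-p})$. For $q=2\lceil\sqrt p\rceil$ this is $O(n2^{-p/2})$, and the number of exponentials is $e^{O(\sqrt p)}$.

Adding the errors of all subroutine calls proves Lemma 3. ∎

## Appendix D: Lower bounds

We prove Proposition 5. For this generator,

$$
\mathcal L^\dagger\sigma_1=-\frac1{2n}\sigma_1^z\sum_j\sigma_j .
$$

Prepare the first $\lfloor n/2\rfloor$ emitters in $|0\rangle$ and the others in $|+\rangle$. Initially $\langle\sigma_1^x\rangle=0$ and $d\langle\sigma_1^x\rangle/dt\le-1/4$. The elementary maps have weight at most 4 per site, so $\|(\mathcal L^\dagger)^2\sigma_1^x\|\le4\cdot8=32$. Hence

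$$
\langle\sigma_1^x\rangle_{t_f}\le-t_f/4+16t_f^2=-1/1024 .
$$

The same bound holds for each of the first $\lfloor n/2\rfloor$ emitters. The circuit must act on each of them with probability bounded away from zero, which requires $\Omega(n)$ gates.

The input $|0\cdots0\rangle$ is stationary and gives $\langle\sigma_1^x\rangle=0$. For $\epsilon<1/2048$, the output of emitter 1 must therefore differ between the two inputs. These inputs differ only at distance at least $\lfloor n/2\rfloor$ from it. With communication restricted to neighbors, the depth is at least this distance. ∎
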